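# A short proof that Node Unique Label Cover is solvable in linear FPT time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokshtanov, Ramanujan and Saurabh proved that Node Unique Label Cover with $q$ labels and $k$ deletions can be solved in time $2^{O(kq\log q)}(m+n)$. We give a short, self-contained proof of the stronger bound $2^{O(k\log q)}(m+n)$. The proof consists of one search in the input graph and three short lemmas. It uses no auxiliary graph, separator theory, linear programming or half-integral packing.

## 1. Introduction

An instance of Node Unique Label Cover consists of:

- a simple graph $G$ with $n$ vertices and $m$ edges;
- an alphabet $\Sigma$ of size $q$, and a list $\tau(v)\subseteq\Sigma$ for each vertex $v$;
- mutually inverse permutations $\pi_{uv},\pi_{vu}$ of $\Sigma$ for each edge $uv$;
- an integer $k\ge 0$.

A *labeling* is a map $\psi$ from a subset of $V(G)$ to $\Sigma$. It is *valid* if $\psi(v)\in\tau(v)$ for every vertex $v$ in its domain, and $\psi(v)=\pi_{uv}(\psi(u))$ for every edge $uv$ inside its domain. The question is whether $V(G)\setminus X$ has a valid labeling for some set $X$ of at most $k$ vertices. As in [6], the graph is given by adjacency lists and the permutations by arrays.

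### Previous results

Chitnis, Cygan, Hajiaghayi, Pilipczuk and Pilipczuk [2] solved the problem in time $2^{O(k^2\log q)}n^4\log n$. LP-branching, due to Wahlström and to Iwata, Wahlström and Yoshida [4], gives $q^{2k}n^{O(1)}$. We know of two proofs that the dependence on the input size can be made linear.

- **Lokshtanov, Ramanujan and Saurabh [6]** obtained $2^{O(kq\log q)}(m+n)$. Their proof uses an auxiliary graph on $V(G)\times\Sigma$, symmetry lemmas for that graph, a persistence lemma with four subcases, the chain of minimum separators from [8], and four branching rules.
- **Iwata, Yamaguchi and Yoshida [5]** obtained $O(q^{2k}km)$, the best bound we know of, for the more general 0/1/all constraints. They compute a maximum half-integral packing made of paths and "wheels", using three kinds of augmentation. They then compute a farthest optimal dual solution and apply the LP persistence theorem of [4].

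### What is new

Our main contribution is the proof, in Sections 2–4, of the following theorem. The proof invokes no external result, not even Menger's theorem.

**Theorem 1.** *Node Unique Label Cover can be solved deterministically in time $O\big((2q^2+1)^{2k}\,q\,(m+n)\big)$.*

For $k\ge1$ and $q\ge2$ this is $2^{O(k\log q)}(m+n)$, so it implies the main theorem of [6], including the lists. For $k=0$ the bound is linear in the input size. For $q=1$ one simply deletes the vertices with empty lists.

The idea is to keep a family of disjoint paths in $G$, each of which must contain a deleted vertex. The family need not be maximum. We propagate a label from one vertex.

- If propagation ends without a contradiction, we keep the labels it found.
- If it meets a contradiction, we branch on the start vertex and on a vertex at the contradiction. Every branch deletes a vertex or gains a whole new path.

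In [5], a contradiction may gain only half a path, and this is where wheels arise. Guessing a label at the contradiction creates a new endpoint for paths, so our family stays integral.

The bound in Theorem 1 is weaker than that of [5]. Section 5, which is not needed for Theorem 1, shows that a small change reduces the parameter dependence to $(32q+16)^k$. This base is smaller than the base $q^2$ of [5] for $q\ge33$.

### Credit for ideas

Conflicting paths as a lower bound, and searching by rerouting them, come from [5]; see also Pap [9]. Branching at an inconsistent vertex to raise a lower bound appears in [6], for separators in the auxiliary graph. Our exchange argument and potential follow the pattern of algorithms for Multiway Cut [1, 7]. Keeping the result of a successful propagation goes back to Even, Itai and Shamir [3].

## 2. Conflicts

Let $\alpha$ be a labeling with domain $A$. We write $\alpha[v\mapsto a]$ for its extension that gives a vertex $v\notin A$ the label $a$.

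A path starting in $A$ *forces* a label on each of its vertices: begin with the $\alpha$-label of the first vertex and apply the permutations along the path.

Consider a path whose ends lie in $A$ and whose inner vertices do not. We allow the two ends to coincide. The path is an *$\alpha$-conflict* if the label it forces on its last vertex differs from the $\alpha$-label of that vertex.

Each inner vertex of such a path has a *left label*, forced from the first end, and a *right label*, forced from the last end. Because the constraints are permutations, these two labels differ at every inner vertex if the path is a conflict, and at none otherwise.

An *$\alpha$-packing* is a set of $\alpha$-conflicts, no two of which share an inner vertex.

The algorithm works on *states* $(G,k,\alpha,\mathcal P)$, where $\mathcal P$ is an $\alpha$-packing. Initially $\alpha$ and $\mathcal P$ are empty. A *solution* of a state is a pair $(X,\psi)$ such that $|X|\le k$ and $\psi$ is a valid labeling of $V(G)\setminus X$ extending $\alpha$. In particular, $X\cap A=\emptyset$.

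If a path starting in $A$ avoids $X$, then $\psi$ agrees with the labels that the path forces. Hence $X$ contains an inner vertex of every conflict. Call a state *live* if $\alpha$ is valid and $|\mathcal P|\le k$. Only live states can have solutions.

## 3. The search

Fix a live state with $A\ne V(G)$. Choose a *start vertex* $v\notin A$ as follows. If $\mathcal P=\emptyset$, then $v$ is arbitrary. Otherwise $v$ is the first inner vertex of some conflict in $\mathcal P$. Such a vertex exists because $\alpha$ is valid.

Call a label $a$ a *candidate* if $\alpha[v\mapsto a]$ is valid. If $\mathcal P\neq\emptyset$, the only possible candidate is the left label of $v$. If that label is a candidate, then $v$ is not the only inner vertex of its conflict.

Fix a candidate $a$, and put $\beta=\alpha[v\mapsto a]$ and $B=A\cup\{v\}$. The search extends a labeling $\sigma$, initially equal to $\beta$. Write $A\cup R$ for the current domain of $\sigma$, with $R\cap A=\emptyset$; initially $R=\{v\}$. Vertices outside this domain are *blank*. A label $d$ is *unexpected at* a vertex $w$ if

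- $w$ is not blank and $d\ne\sigma(w)$, or
- $w$ is a blank vertex of a conflict in $\mathcal P$, and $d$ is neither its left nor its right label.

> **Search.** Process each vertex $x\in R$ once, including vertices that join $R$ later.
>
> If $\sigma(x)\notin\tau(x)$, *fail* with $W=\{x\}$. Otherwise, for each edge $xu$, let $c=\pi_{xu}(\sigma(x))$ and perform the first of the following steps that applies, if any.
>
> **(S1)** If $c$ is unexpected at $u$, *fail* with $W=\{x,u\}$.
>
> **(S2)** If $u$ is blank and lies on no conflict in $\mathcal P$, set $\sigma(u)=c$.
>
> **(S3)** If $u$ is blank and lies on $P\in\mathcal P$, then $c$ is its left or its right label. If it is the left label, give every blank vertex of $P$ before $u$ its left label. If it is the right label, give every blank vertex of $P$ after $u$ its right label. The vertex $u$ stays blank.
>
> If all of $R$ is processed without failure, the search *succeeds*.

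At all times, the blank vertices of each $P\in\mathcal P$ form a nonempty subpath, the *core* of $P$. The inner vertices before the core carry their left labels, and those after it carry their right labels. This holds initially by the choice of $v$, and every step preserves it.

An *arm* is the subpath of some $P\in\mathcal P$ from one end of $P$ to the nearest vertex of its core. That core vertex is the *tip* of the arm. Each vertex of $R$ lies on at most one arm.

**Lemma 1 (success).** *If the search succeeds, then $\sigma$ is valid. If moreover the state has a solution, then it has one that extends $\sigma$.*

*Proof.* The list of every vertex of $R$ was checked. Every edge inside $A\cup R$ with an end in $R$ passed (S1) when it was examined from the end that was labeled last. Since $\alpha$ is valid, so is $\sigma$.

Let $(X,\psi)$ be a solution, and put
$$X'=(X\setminus R)\ \cup\ \{\text{tips of the arms that meet } X\cap R\}.$$
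Each vertex of $R$ lies on at most one arm, so $|X'|\le|X|$. All vertices of $X'$ are blank. Label $A\cup R$ by $\sigma$, and label the blank vertices outside $X'$ by $\psi$.

Both $\sigma$ and $\psi$ are valid, and they agree on $A$. So it remains only to check edges $xu$ with $x\in R$ and $u$ a blank vertex outside $X'$.

Since $u$ is still blank, (S3) was applied when $xu$ was examined. Therefore $u$ is the tip of an arm that forces $c=\pi_{xu}(\sigma(x))$ on $u$. As $u\notin X'$, this arm avoids $X$. Hence $\psi(u)=c$, as required. ∎

The next lemma says that the conflicts can be rerouted to leave room for one more path, ending at any chosen vertex of $R$.

**Lemma 2 (rerouting).** *At every moment of the search, for every $y\in R$, there are a $\beta$-packing $\mathcal Q_y$ and a path $F_y$ with the following properties.*

*(a) The conflicts of $\mathcal Q_y$ correspond one-to-one to those of $\mathcal P$. In corresponding conflicts, the blank vertices form the same subpath and have the same left and right labels.*

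*(b) The path $F_y$ runs from $B$ to $y$ and forces $\sigma(y)$ on $y$. Its vertices other than the first lie in $R\setminus\{v\}$ and on no conflict of $\mathcal Q_y$.*

*For any given $y$, such a pair can be computed in time $O(m+n)$.*

*Proof.* Labels never change and cores only shrink, so a pair keeps these properties once it has them. We construct the pair for $y$ at the moment $y$ is labeled.

Let $F_v$ be the one-vertex path $v$. Obtain $\mathcal Q_v$ from $\mathcal P$ by making the conflict through $v$, if there is one, start at $v$.

Now suppose that $y$ is labeled while the edge $xu$ is examined from $x$.

In (S2) we have $y=u$. By (a), $u$ lies on no conflict of $\mathcal Q_x$. Take $\mathcal Q_y=\mathcal Q_x$, and let $F_y$ be $F_x$ followed by the edge $xu$.

In (S3), assume by symmetry that $c$ is the left label of $u$. Let $Q\in\mathcal Q_x$ correspond to $P$, and let $s$ and $t$ be its first and last vertices. Then $Q$ visits $s,y,u,t$ in this order. Put
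$$F_y=Q[s,y],\qquad Q'=F_x+xu+Q[u,t],\qquad \mathcal Q_y=(\mathcal Q_x\setminus\{Q\})\cup\{Q'\}.$$
The path $Q'$ forces $c$ on $u$, as $Q$ does, and it coincides with $Q$ from $u$ onwards. So $Q'$ is a conflict, and it has the same left and right labels as $Q$ on the new core, which begins at $u$. The path $F_y$ forces the left label of $y$, which is $\sigma(y)$. The required disjointness holds because $F_x$, $Q[s,y]$, $Q[u,t]$ and the other conflicts of $\mathcal Q_x$ are pairwise disjoint outside $B$.

For the computation, record for each vertex the edge $xu$ at which it was labeled. Follow these records from $y$ back to $v$, and replay the corresponding steps on the edge set of $\mathcal Q_v$. Each step adds $xu$ and, in (S3), removes the edges of $P$ between $y$ and $u$. The segments removed by different steps are edge-disjoint, so the total time is $O(m+n)$. ∎

**Lemma 3 (failure).** *Suppose the search fails with the set $W$. Let $D$ be the set of pairs $(w,d)$ such that $w\in W\setminus B$ and $d$ is unexpected at $w$.*

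*(i) If $(X,\psi)$ is a solution extending $\beta$ with $X\cap W=\emptyset$, then $\psi(w)=d$ for some $(w,d)\in D$.*

*(ii) For each $(w,d)\in D$, a $\beta[w\mapsto d]$-packing of size $|\mathcal P|+1$ can be computed in time $O(m+n)$.*

*Proof.* (i) Let $x$ be the vertex being processed at the failure. If $\psi(x)\ne\sigma(x)$, then $\psi(x)$ is unexpected at $x$. Otherwise $\sigma(x)\in\tau(x)$, so the search failed in (S1), and $\psi(u)=c$ is unexpected at $u$. In either case the vertex concerned is outside $B$, since $\psi$ and $\sigma$ agree on $B$.

(ii) If $w$ is not blank, then $F_w$ forces $\sigma(w)\neq d$ on $w$, and we take $\mathcal Q_w\cup\{F_w\}$. If $w$ is blank, take $\mathcal Q_v$ and cut the conflict through $w$ in two at $w$. Both pieces are conflicts, because $d$ is neither the left nor the right label of $w$. ∎

## 4. The algorithm: proof of Theorem 1

Given a live state $(G,k,\alpha,\mathcal P)$, do the following.

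1. If $A=V(G)$, accept.
2. Choose a start vertex $v$, and run the search for each candidate $a$.
3. If some search succeeds, replace $\alpha$ by its labeling $\sigma$. Shorten each conflict to its core plus one vertex on either side, and return to Step 1.
4. Otherwise, each candidate $a$ yields sets $W_a$ and $D_a$ as in Lemma 3. If $k=0$, reject. If $k\ge1$, form the following *children*.
   - **Delete.** For each $w\in\{v\}\cup\bigcup_a (W_a\setminus A)$: delete $w$, decrease $k$ by one, and discard the conflict through $w$, if there is one.
   - **Label.** For each candidate $a$ and each $(w,d)\in D_a$: replace $\alpha$ by $\alpha[v\mapsto a][w\mapsto d]$, and replace $\mathcal P$ by the packing from Lemma 3(ii).

   Recurse on the live children, and accept if and only if one of them accepts.

**Correctness.** Step 1 is correct because $\alpha$ is valid and $k\ge0$. In Step 3, the shortened paths form a $\sigma$-packing of the same size, since the left and right labels on each core are unchanged. By Lemma 1, the new state is live, and it has a solution if and only if the old one does.

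In Step 4, a solution of a child clearly gives a solution of its parent. Conversely, let $(X,\psi)$ be a solution of the parent. If $v\in X$, the child that deletes $v$ has a solution. Otherwise $a=\psi(v)$ is a candidate. If $X$ meets $W_a$, some Delete child has a solution. If not, some Label child has one, by Lemma 3(i). When $k=0$, none of these children would be live, so rejecting is correct.

**Number of states.** We have $|W_a|\le2$ and $|D_a|\le 2(q-1)$. So a call forms at most
$$1+2q+2q(q-1)=2q^2+1$$
children. Consider the potential $2k-|\mathcal P|$, which Step 3 does not change. A Delete child lowers $k$ by one and loses at most one conflict. A Label child gains a conflict. Thus every child has smaller potential than its parent.

The potential starts at $2k$. It is positive in every call that forms children, since there $|\mathcal P|\le k$ and $k\ge1$. Hence the tree of all states formed has depth at most $2k$, and it has $O((2q^2+1)^{2k})$ nodes.

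**Time per state.** Forming a state and testing whether it is live takes time $O(q(m+n))$, by Lemma 3(ii). We show that all repetitions of Steps 1–3 within one call also take total time $O(q(m+n))$.

At the start of the call, store $V(G)\setminus A$ and each conflict as doubly linked lists. Store at each inner vertex its place in its conflict and its left and right labels. Step 3 does not change these labels at the remaining inner vertices.

Write $\|S\|=\sum_{x\in S}(1+\deg x)$. Finding the candidates takes time $O(q\|\{v\}\|)$. To perform (S3), walk from $u$ along $P$ until a non-blank vertex is met. A search therefore takes time $O(\|R\|)$, including the time to undo it or to carry out Step 3.

If $\mathcal P\ne\emptyset$, Step 2 runs at most one search. If $\mathcal P=\emptyset$, every search labels only vertices in the component of $G-A$ containing $v$, and a successful search labels that whole component. In both cases, a round with a successful search costs $O(q\|R\|)$, where $R$ is the set added to $A$.

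These sets $R$ are pairwise disjoint, so the successful rounds cost $O(q(m+n))$ in total. There is at most one unsuccessful round, and it also costs $O(q(m+n))$. Multiplying by the number of states proves Theorem 1. ∎

## 5. An optional refinement for large alphabets

Instead of guessing a new label for $w$, it is enough to forbid $\sigma(w)$. We have not seen the resulting bound stated before, although the counting argument may also apply to the algorithms of [4, 5].

**Theorem 2.** *For $q\ge2$, Node Unique Label Cover can be solved in time $O\big((32q+16)^k\,q\,(m+n)\big)$.*

*Proof.* Allow packings to contain *half-conflicts* as well. A half-conflict is a path that starts in $A$, has no other vertex in $A$, and forces on its last vertex $t\notin A$ a label outside $\tau(t)$. All its vertices except the first count as inner. They have left labels only, and the path has one arm. Every solution deletes one of its inner vertices. Give a conflict weight $2$ and a half-conflict weight $1$.

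The search is unchanged. It never labels the last vertex of a half-conflict: this vertex is not $v$, because $\beta$ is valid, and (S3) labels only earlier vertices. So cores remain nonempty, and the proof of Lemma 1 applies as written. The proof of Lemma 2 also applies, and it preserves the type of each path, because $Q'$ and $Q$ force the same labels from $u$ onwards. In Step 3, shorten a half-conflict to its core and the preceding vertex.

In Step 4, keep the child that deletes $v$. Replace the other children by the following, for each candidate $a$.

- For each non-blank $w\in W_a\setminus B$: replace $\alpha$ by $\beta$, remove $\sigma(w)$ from $\tau(w)$, and use the packing $\mathcal Q_w\cup\{F_w\}$. The path $F_w$ is a half-conflict, so the total weight increases.
- If the search failed in (S1) with $u$ blank, form two more children. One deletes $u$. The other replaces $\alpha$ by $\beta[u\mapsto c]$. Its packing is $\mathcal Q_v$, with the path through $u$ replaced by its one or two subpaths from $B$ to $u$. These subpaths are conflicts, so the total weight increases.

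These children are exhaustive. Consider a solution extending $\beta$. If it deletes a non-blank $w\in W_a$, or labels it differently from $\sigma$, then it solves a child of the first kind. Otherwise its validity implies that the search failed in (S1) with $u$ blank. The solution then deletes $u$ or gives it the label $c$.

The potential $3k-\operatorname{weight}(\mathcal P)$ decreases in every child and is positive in every call that forms children. So the tree has depth at most $3k$. A call forms at most $4$ children if $\mathcal P\neq\emptyset$, and at most $2q+1$ if $\mathcal P=\emptyset$.

Only the root and children formed by deletion can have $\mathcal P=\emptyset$, and calls with budget $0$ form no children. So on any path from the root, at most $k$ calls form children while $\mathcal P=\emptyset$. Since $2q+1\ge4$, there are at most $(2q+1)^k4^{j-k}$ states at depth $j$. Summing over $j\le3k$ gives $O((32q+16)^k)$ states. The time per state is unchanged. ∎
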